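\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bF}{\bar F}
\newcommand{\bPhi}{\bar\Phi}

\begin{document}

\begin{center}
{\LARGE Exact Deviations for Linear Processes\\[4pt] Beyond Regular Variation}

\bigskip Claude. Autonomous unpublished manuscript

\bigskip\textbf{Abstract}
\end{center}

Tail probabilities of weighted sums govern the accuracy of linear estimators
and the risk carried by long memory time series. We find their exact
asymptotics, uniformly on the real line, for arbitrary uniformly negligible
weights. The innovations belong to the domain of attraction of the normal law,
and their tails may be regularly varying, lognormal, or Weibull with any
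exponent below one. We then determine all laws with finite variance for which
the approximation of Peligrad, Sang, Zhong and Wu, a normal tail plus the sum
of the marginal tails, holds for every array of weights. In particular, it
holds for all nonnegative weights as soon as it holds for equal weights.
Regression estimates and moving averages are treated as applications.

\section{Introduction and notations}

Consider independent copies $(\xi_i)$ of a centered random variable $\xi_0$,
real constants $c_{ni}$, and the linear process
\begin{equation}
S_n=\sum_{i\ge1}c_{ni}\xi_i .\label{lin}
\end{equation}
The sum may be infinite, so partial sums of moving averages and of linear
random fields have this form. We look for approximations of
$\PP(S_n\ge x\sigma_n)$, with $\sigma_n$ the normalizer in the central limit
theorem, whose relative error tends to zero uniformly in $x$.

Write $\bPhi=1-\Phi$ for the standard normal tail. Peligrad, Sang, Zhong and
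Wu (2014, Theorem 2.1), cited below as PSZW, proved that for
$\sigma_n^2=\E S_n^2$ and any fixed $x_0>0$,
\begin{equation}
\PP(S_n\ge x\sigma_n)\sim\bPhi(x)+\sum_i\PP(c_{ni}\xi_0\ge x\sigma_n)
\quad\text{uniformly in }x\ge x_0.\label{N}
\end{equation}
They assumed that the weights are positive and uniformly negligible, that the
right tail of $\xi_0$ is regularly varying with index $-t<-2$, and that
$\E|\xi_0|^p<\infty$ for some $p>2$.

For equal weights, (\ref{N}) goes back to A. Nagaev (1969) and S. Nagaev
(1979), and much more is known. Rozovskii (1989, Theorem 6; 1993, Theorem 3b)
gave criteria for (\ref{N}) within classes of regular tails. His 1993 paper
also contains approximations on the whole axis for tails up to the Weibull
type. Denisov, Dieker and Shneer (2008) described the zone of one big jump for
subexponential laws. Berger, Birkner and Yuan (2023) treated consistently
varying tails in the domain of attraction of the normal law, with a saddle
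point term in place of $\bPhi$. Our description of Rozovskii's work follows
their paper and Denisov and Kugler (2014). Approximations that convolve one
summand with a normal law appear in Fushiya and Kusuoka (2010) and Burov
(2026).

The theory for unequal weights is less complete. Borovkov and Borovkov (2008)
studied non-identically distributed summands under uniform regular variation.
Sang and Xiao (2018) carried (\ref{N}) over to linear random fields under the
hypotheses of PSZW, and asked for precise large deviations under the
conditions of Cram\'er and Linnik. Beknazaryan, Sang and Xiao (2019) dealt
with Cram\'er's condition. For Weibull tails, Gantert, Ramanan and Rembart
(2014) and Aurzada (2019) found logarithmic asymptotics. Mikosch and Rodionov
(2021) obtained the big jump approximation for a class of linear processes
with innovations of lognormal type.

We improve the theorem of PSZW in two ways. First, Theorem \ref{T1} gives an
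exact approximation on the whole line without regular variation, without a
moment of order $p>2$ or even a finite variance, and for weights of both
signs. Second, Theorem \ref{T4} gives necessary and sufficient conditions for
(\ref{N}) itself, with no regularity assumed in advance. Specialized to equal
weights, our formulas and conditions are of the type found by Rozovskii and by
Berger, Birkner and Yuan. The new points, as far as we know, are their
validity for arbitrary weights and the unconditional form of the
characterization.

The proofs use the classical decomposition by the number of large summands,
together with Cram\'er's change of measure. To handle arbitrary weights we put
the tail hypothesis in a form that passes to mixtures by Jensen's inequality.
Section 2 states the results and their applications, Section 3 contains the
proofs, and the Appendix collects auxiliary facts.

We write $\bF(y)=\PP(\xi_0\ge y)$ and $\E[Z;A]=\E(ZI_A)$. The relation
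$a_n\sim b_n$ means $a_n/b_n\to1$, and $a\asymp b$ means that $a/b$ stays
between two positive constants. The letters $c,C$ denote positive constants
that do not depend on $n$, $i$ or $x$ and may change from line to line. The
number $x_0>0$ is fixed and arbitrary.

\section{Main Results}

The following assumption is in force everywhere.

\medskip\textbf{Condition A.} The $\xi_i$ are i.i.d., centered and
nondegenerate, and $\E[\xi_0^2;|\xi_0|\le y]$ is slowly varying as
$y\to\infty$.

\medskip
Thus $\xi_0$ is in the domain of attraction of the normal law. A finite
variance is sufficient.

\subsection{General linear processes}

If $\E\xi_0^2<\infty$, let $\sigma_n^2=\E\xi_0^2\sum_ic_{ni}^2$. Otherwise,
much as in Peligrad and Sang (2013), let $\sigma_n$ solve
$\sum_i\E\min(c_{ni}^2\xi_0^2/\sigma_n^2,1)=1$. We call the array $(c_{ni})$
\emph{admissible} if $\sigma_n\in(0,\infty)$ exists and
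\[
\delta_n=\sup_i|c_{ni}|/\sigma_n\to0 .
\]
The series (\ref{lin}) then converges almost surely, by the three series
theorem and Lemma \ref{DA}. Put
\[
X_{ni}=c_{ni}\xi_i/\sigma_n,\qquad T_n(x)=\sum_i\PP(X_{ni}\ge x),\qquad
L_n=-\ln T_n(1).
\]
We measure the right tail of $\xi_0$ by
\[
g(y)=\ln\frac{K(y)}{\bF(y)},\qquad\text{where }K(y)=\E\min(\xi_0^2/y^2,1).
\]
Then $g\ge0$ and $g(y)\to\infty$. When $\E\xi_0^2=1$ we have
$g(y)=-\ln(y^2\bF(y))+o(1)$.

\medskip\textbf{Condition B.} $\bF$ is everywhere positive, and there are
$\beta\in(0,1)$ and $C_0,y_0>0$ such that
\[
g(sy)\le s^\beta(g(y)+C_0)\qquad\text{for all }s\ge1,\ y\ge y_0.
\]

This is a variant of the hypothesis of Rozovskii (1993). It holds if
$g=g_0+O(1)$ with $g_0(y)/y^\beta$ eventually nonincreasing. Hence it covers
the centered lognormal laws, with any $\beta$, and the centered Weibull laws
of exponent $\gamma<1$, with any $\beta>\gamma$. It also holds, with any
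$\beta$, whenever $\bF(2y)\asymp\bF(y)$; see Lemma \ref{tails}.

\medskip\textbf{Convention on signs.} If all weights are nonnegative,
hypotheses on $\bF$ concern $\xi_0$ alone. Otherwise they are imposed on both
$\xi_0$ and $-\xi_0$. No balance between the two tails is required.

\medskip
The small summands enter through the functions
\[
\Lambda_n(\lambda)=\sum_i\ln\E(e^{\lambda X_{ni}}\mid X_{ni}<1),\qquad
\Lambda_n^*(z)=\sup_{\lambda\ge0}\,(\lambda z-\Lambda_n(\lambda)),
\]
and the corrected normal tail
\[
\Psi_n(z)=\bPhi\big(\sqrt{2\Lambda_n^*(z)}\big)\ \text{ for }z>0,\qquad
\Psi_n(z)=\bPhi(z)\ \text{ for }z\le0 .
\]

\begin{theorem}\label{T1}
Assume Conditions A and B. For every admissible array, uniformly in
$x\in\mathbb R$,
\begin{equation}
\PP(S_n\ge x\sigma_n)\sim\Psi_n(x)+\sum_i\E[\Psi_n(x-X_{ni});X_{ni}\ge1].
\label{main}
\end{equation}
\end{theorem}

Under the moment assumption of PSZW, the correction can often be dropped.

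\begin{corollary}\label{C1}
In Theorem \ref{T1}, suppose that $\E|\xi_0|^p<\infty$ for some $p\in(2,3]$
and that $\beta<(p-2)/(p-1)$. Then (\ref{main}) holds with $\bPhi$ in place of
$\Psi_n$ in both terms.
\end{corollary}

We next simplify the second term. Recall that $\bF$ is \emph{consistently
varying} if $\lim_{s\downarrow1}\liminf_{y\to\infty}\bF(sy)/\bF(y)=1$. Every
regularly varying tail has this property. When the variance is finite, a
weaker insensitivity condition suffices, of the kind used for equal weights by
Rozovskii (1993) and Denisov, Dieker and Shneer (2008).

\medskip\textbf{Condition C.} $\E\xi_0^2<\infty$, $\bF$ is everywhere
positive, and
\[
\bF\big(y+y/\sqrt{g(y)}\big)\sim\bF(y)\qquad\text{as }y\to\infty .
\]

\begin{theorem}\label{T2}
Assume Condition A, and either Condition C or consistent variation of $\bF$.
For every admissible array, uniformly in $x\ge x_0$,
\begin{equation}
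\PP(S_n\ge x\sigma_n)\sim\Psi_n(x)+T_n(x).\label{two}
\end{equation}
\end{theorem}

Whether (\ref{two}) reduces to (\ref{N}) is decided by the Lindeberg type sum
\[
\Gamma_n(\lambda)=\lambda^2\sum_i\E[X_{ni}^2\min(1,\lambda|X_{ni}|)].
\]

\begin{theorem}\label{T3}
Assume Conditions A and C. An admissible array satisfies (\ref{N}) if and only
if $\Gamma_n(\sqrt{L_n})\to0$.
\end{theorem}

We can now identify the laws for which the conclusion of PSZW is true. A
normal $\xi_0$ satisfies (\ref{N}) trivially, since then $S_n$ is normal and
$T_n(x)=o(\bPhi(x))$.

\begin{theorem}\label{T4}
Let $\xi_0$ be centered and not normal, with $0<\E\xi_0^2<\infty$. The
following are equivalent.

(i) Relation (\ref{N}) holds for every admissible array of nonnegative
weights.

(ii) Relation (\ref{N}) holds for $S_n=\xi_1+\dots+\xi_n$.

(iii) Condition C holds and
\begin{equation}
g(y)\,\E[\xi_0^2;|\xi_0|>y]\to0\qquad\text{as }y\to\infty.\label{var}
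\end{equation}
Moreover, (\ref{N}) holds for every admissible array of real weights if and
only if both $\xi_0$ and $-\xi_0$ satisfy (iii).
\end{theorem}

\begin{remark}
Condition (\ref{var}) is the one Rozovskii (1989) found for equal weights. The
hypotheses of PSZW imply (iii), because they give $g(y)\sim(t-2)\ln y$. For
symmetric laws, (iii) also holds if $\bF(y)\sim y^{-2}(\ln y)^{-\gamma}$ with
$\gamma>1$, although no moment of order $p>2$ is finite. For symmetric laws
with $\bF(y)\sim\exp(-(\ln y)^\gamma)$, $\gamma>1$, it holds exactly when
$\gamma<2$. The lognormal law violates Condition C, so (\ref{N}) fails for it
already with equal weights. Corollary \ref{C1} gives the correct formula.
\end{remark}

For regularly varying tails the results take the following form.

\begin{corollary}\label{C2}
Let $\E\xi_0^2<\infty$ and let $\bF$ be regularly varying with index $-t<-2$.
Consider admissible arrays with $c_{ni}\ge0$, and put
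$D_{nt}=(\sum_ic_{ni}^2)^{-t/2}\sum_ic_{ni}^t$.

(i) Relation (\ref{N}) holds for all such arrays if and only if
$\E[\xi_0^2;\xi_0<-y]=o(1/\ln y)$.

(ii) Whether or not this condition holds, if $a>\sqrt2$ then
$\PP(S_n\ge x\sigma_n)\sim T_n(x)$ uniformly in
$x\ge a(\ln D_{nt}^{-1})^{1/2}$. If $0<a<\sqrt2$, then
$\PP(S_n\ge x\sigma_n)\sim\Psi_n(x)$ and $T_n(x)=o(\Psi_n(x))$ uniformly in
$1\le x\le a(\ln D_{nt}^{-1})^{1/2}$.
\end{corollary}

Part (ii) replaces the constant $e^{t/2}(t+2)/\sqrt2$ in Theorem 2.2 of PSZW
by the optimal constant $\sqrt2$, under the same hypotheses.

\subsection{Application to linear regression estimates}

Suppose that $\vartheta\alpha_i+\xi_i$ is observed for $1\le i\le n$, with
$\E\xi_0^2=\sigma^2<\infty$, and put $A_n=\sum_{i\le n}\alpha_i^2$. The error
of the least squares estimator is
$\hat\vartheta_n-\vartheta=A_n^{-1}\sum_{i\le n}\alpha_i\xi_i$. The $\alpha_i$
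may change sign, as they do in a centered design. Applying Theorem \ref{T4} to
the weights $\pm\alpha_i/A_n$ and adding, we get a two-sided result.

\begin{corollary}
If $\max_{i\le n}\alpha_i^2/A_n\to0$ and both $\xi_0$ and $-\xi_0$ satisfy
(iii) of Theorem \ref{T4}, then uniformly in $x\ge x_0$,
\[
\PP(|\hat\vartheta_n-\vartheta|\ge x\sigma A_n^{-1/2})\sim
2\bPhi(x)+\sum_{i=1}^n\PP(|\alpha_i\xi_0|\ge x\sigma A_n^{1/2}).
\]
\end{corollary}

\subsection{Application to moving averages}

Let $\E\xi_0^2<\infty$, $\sum_ja_j^2<\infty$, and
$S_n=\sum_{k=1}^n\sum_{j\in\mathbb Z}a_{k-j}\xi_j$. After relabeling, this is
(\ref{lin}) with weights $a_{1-j}+\dots+a_{n-j}$. By Peligrad and Utev (1997),
the array is admissible whenever $\sigma_n\to\infty$. Theorems
\ref{T1}--\ref{T3} and Corollary \ref{C1} then apply, whether the memory is
short or long. They apply equally to the random fields of Sang and Xiao
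(2018). This answers their question on the Linnik case for innovations that
satisfy Condition B.

For long memory coefficients $a_j=l(j+1)(j+1)^{-r}I(j\ge0)$, with $1/2<r<1$
and $l$ positive and slowly varying, Lemma 5.1 of PSZW gives
$D_{nt}\asymp n^{1-t/2}$. Corollary \ref{C2} therefore yields the following.

\begin{corollary}
For these coefficients and $\xi_0$ as in Corollary \ref{C2}, the relation
$\PP(S_n\ge x\sigma_n)\sim T_n(x)$ holds uniformly in $x\ge a(\ln n)^{1/2}$ if
$a>(t-2)^{1/2}$, and fails if $0<a<(t-2)^{1/2}$.
\end{corollary}

\section{Proofs}

\subsection{Preliminary approximations}

We suppress the index $n$, take $n$ large, and discard zero weights. Let
$d_i=|c_{ni}|/\sigma_n$, and let $g_i$ be the function $g$ of $\xi_0$ or of
$-\xi_0$, according to the sign of $c_{ni}$. Then
\[
\PP(X_i\ge y)=K(y/d_i)e^{-g_i(y/d_i)},\qquad y>0.
\]
The function $K$ is nonincreasing, and $K(sy)\ge s^{-2}K(y)$ for $s\ge1$. Set
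\[
S=\sum_iX_i,\qquad H(y)=-\ln T(y),\qquad
M(\lambda)=\sum_i\E\min(\lambda^2X_i^2,1).
\]
The choice of $\sigma_n$ and Lemma \ref{DA} give $M(1)\le1$,
$M(\lambda)\to\lambda^2$ for fixed $\lambda>0$, and
\begin{equation}
\sum_i\E\min(|\lambda X_i|^3,|\lambda X_i|)=o(M(\lambda))
\quad\text{whenever }\lambda\delta\to0.\label{lind}
\end{equation}
Hence $T(y)\to0$ for fixed $y>0$, and $L=H(1)\to\infty$. Also, for fixed $u$,
\[
\E e^{\sqrt{-1}uX_i}=1-\tfrac{u^2}2\E\min(X_i^2,1)+O(\E\min(|X_i|^3,|X_i|)),
\]
so $S$ is asymptotically standard normal. When the variance is finite we scale
it to $1$. In that case $\sum_id_i^2=1$, and $M(\lambda)\sim\lambda^2$
whenever $\lambda\delta\to0$.

Condition B is assumed in the rest of this subsection. By Lemma \ref{tails},
it holds with every $\beta$ under the hypotheses of Theorem \ref{T2}. The
first lemma transfers the assumptions from $\bF$ to $T$.

\begin{lemma}\label{transfer}
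We have $L=O(\delta^{-\beta})$, so that $\delta L\to0$. For a constant $C_1$,
\begin{align}
H(sy)&\le s^\beta(H(y)+C_1), && s,y\ge1,\label{up}\\
T(y)&\le Cy^{-2}\exp(-Ly^\beta), && y_0\delta\le y\le1.\label{down}
\end{align}
Under Condition C, for each $\varepsilon>0$ and all large $n$,
\begin{equation}
H(sy)\le(\sqrt{H(y)}+\varepsilon\ln s)^2+\varepsilon,\qquad s,y\ge1.
\label{upC}
\end{equation}
\end{lemma}

\textbf{Proof.} Condition B gives $g_i(y)=O(y^\beta)$. Keeping in $T(1)$ only
a term with $d_i=\delta$, we get
$L\le-\ln(\delta^2K(1))+O(\delta^{-\beta})=O(\delta^{-\beta})$.

Fix $s\ge1$. Suppose that $g_i(sv)\le\kappa g_i(v)+a$ for all $i$ and all
$v\ge y/\delta$, where $\kappa\ge1$. Jensen's inequality for the probability
weights $K(y/d_i)/M(1/y)$ gives
\begin{align}
T(sy)&\ge s^{-2}e^{-a}\sum_iK(y/d_i)e^{-\kappa g_i(y/d_i)}\nonumber\\
&\ge s^{-2}e^{-a}M(1/y)^{1-\kappa}T(y)^\kappa.\label{jensen}
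\end{align}
For $y\ge1$ we have $M(1/y)\le1$, and so
\begin{equation}
H(sy)\le\kappa H(y)+a+2\ln s.\label{jensen2}
\end{equation}
The choice $\kappa=s^\beta$, $a=C_0\kappa$ proves (\ref{up}) with
$C_1=C_0+2/\beta$. For $y_0\delta\le y\le1$, make the same choice in
(\ref{jensen}) with $s=1/y$. Since $M(1/y)\le y^{-2}$, we get
$T(y)\le e^{C_0}y^{-2}T(1)^{1/\kappa}$, which is (\ref{down}).

Under Condition C, Lemma \ref{tails} allows $\kappa=1+\tau$ and
$a=(1+1/\tau)(\varepsilon\ln s)^2+\varepsilon$ for all $\tau>0$ and
$s,y\ge1$, once $y_\varepsilon\delta\le1$. Taking the infimum over $\tau$ in
(\ref{jensen2}) gives
\[
H(sy)\le(\sqrt{H(y)}+\varepsilon\ln s)^2+\varepsilon+2\ln s.
\]
As $H(y)\ge L\ge\varepsilon^{-2}$ for large $n$, this implies (\ref{upC}) with
$2\varepsilon$ in place of $\varepsilon$. $\lozenge$

\medskip
Let $\mu_i$ be the restriction of the law of $X_i$ to $[1,\infty)$, and let
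$\mu=\sum_i\mu_i$. For a measure $\nu$ write $\bar\nu(x)=\nu[x,\infty)$, so
that $\bar\mu(x)=T(\max(x,1))$. The next bound, of Kesten's type, will rule
out two or more large summands.

\begin{lemma}\label{conv}
There are a constant $h\in(0,1)$ and numbers $\eta=\eta_n\to0$ such that
\[
\overline{\mu^{*k}}(x-(k-1)h)\le\eta^{k-1}\bar\mu(x)
\qquad\text{for all }x\in\mathbb R,\ k\ge2 .
\]
\end{lemma}

\textbf{Proof.} Choose $h$ with $\theta=(2+h)^\beta-1<1$. Let $1\le u\le v$
and $w=u+v+h$. Then $w\le3v$, and by concavity
$w^\beta-v^\beta\le(2u+h)^\beta-u^\beta\le\theta u^\beta$. Two applications of
(\ref{up}) give
\begin{align*}
H(w)-H(v)&\le\frac{w^\beta-v^\beta}{v^\beta}H(v)+3C_1\\
&\le\frac{w^\beta-v^\beta}{u^\beta}(H(u)+C_1)+3C_1\le\theta H(u)+4C_1 .
\end{align*}
Take $v=\max(u,x-h-u)$. Then $w\ge x$, so
$T(v)\le C\bar\mu(x)T(u)^{-\theta}$. Integrating over the smaller of the two
variables, we obtain
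\[
\overline{\mu*\mu}(x-h)\le2\int T(\max(u,x-h-u))\,\mu(du)
\le C\bar\mu(x)\int T(u)^{-\theta}\mu(du).
\]
Since $\mu\{u:T(u)\le s\}\le s$, the last integral is at most
$\int_0^{T(1)}s^{-\theta}ds$, which tends to $0$. This settles $k=2$.
Convolving with $\mu^{*(k-2)}$ gives
$\overline{\mu^{*k}}(x-h)\le\eta\,\overline{\mu^{*(k-1)}}(x)$ for all $x$, and
induction completes the proof. $\lozenge$

\medskip
We turn to the small summands. Let $Y_i$ be independent, with the law of $X_i$
given $X_i<1$. Put $W=W_0=\sum_iY_i$ and $W_j=W-Y_j$. The law of $W$ is that of
$S$ given an event of probability at least $1-T(1)$, and $Y_j\to0$ in
probability uniformly in $j$. So $W_j$ is asymptotically standard normal,
uniformly in $j\ge0$.

The series defining $\Lambda(\lambda)$ converges for all $\lambda\ge0$, by
Lemma \ref{DA}. The variables $\exp(\lambda\sum_{i\le k}Y_i)$, $k\ge1$, are
thus bounded in $L^2$, and $\E e^{\lambda W}=e^{\Lambda(\lambda)}$. Under the
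measure $d\PP_\lambda=e^{\lambda W-\Lambda(\lambda)}d\PP$ the $Y_i$ remain
independent, and $W$ has mean $\Lambda'(\lambda)$ and variance
$\Lambda''(\lambda)$. Write
\[
V_i=\lambda X_i,\qquad e_i=\E[V_i^3e^{V_i};V_i\ge1,X_i<1].
\]

\begin{lemma}\label{cumul}
Fix $\lambda_0>0$. Uniformly in $\lambda_0\le\lambda\le L/2$, with
$M=M(\lambda)$, we have $\sum_ie_i\to0$ and
\[
2\Lambda(\lambda)\sim\lambda\Lambda'(\lambda)\sim\lambda^2\Lambda''(\lambda)
\sim M,\qquad\sum_i\E_\lambda|\lambda Y_i|^3=o(M).
\]
Moreover, $\E e^{\lambda Y_j}\to1$ and $\E_\lambda(\lambda Y_j)^2\to0$
uniformly in $j$ and $\lambda$.
\end{lemma}

\textbf{Proof.} Split the range of $X_i$ in $e_i$ into the intervals
$[k/L,(k+1)/L)$, $1\le k\le L$. By (\ref{down}) and the inequality
$k\le L^{1-\beta}k^\beta$,
\[
\sum_ie_i\le L^3\sum_{1\le k\le L}e^{(k+1)/2}T(k/L)
\le CL^6\exp(-L^{1-\beta}/2)\to0 .
\]
Let $m_i=\E\min(V_i^2,1)$ and $r_i=\E\min(|V_i|^3,|V_i|)+e_i+\PP(X_i\ge1)$. We
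have $\lambda\delta\to0$, and $M$ is bounded away from $0$. So
$\sup_i(m_i+r_i)\to0$ and, by (\ref{lind}), $\sum_i(r_i+m_i^2)=o(M)$.

Use $\E V_i=0$, Taylor's formula on $\{|V_i|\le1\}$, and the boundedness of
$|v|^3e^v$ for $v\le0$. This gives
\begin{align*}
\E[e^{V_i};X_i<1]&=1+m_i/2+O(r_i),\\
\E[V_i^ke^{V_i};X_i<1]&=m_i+O(r_i),\qquad k=1,2,\\
\E[|V_i|^3e^{V_i};X_i<1]&=O(r_i).
\end{align*}
Therefore each of $2\ln\E e^{\lambda Y_i}$, $\E_\lambda(\lambda Y_i)$ and
$\mathrm{var}_\lambda(\lambda Y_i)$ equals $m_i+O(r_i+m_i^2)$, while
$\E_\lambda|\lambda Y_i|^3=O(r_i)$. It remains to sum over $i$. $\lozenge$

\medskip
When the variance is finite, the lemma shows that uniformly in
$2\le z\le L/3$,
\begin{equation}
\Lambda^*(z)\sim z^2/2,\quad\text{and the supremum is attained at some }
\lambda\sim z.\label{rough}
\end{equation}
We shall also use $R(s)=e^{s^2/2}\bPhi(s)$. This function is positive and
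continuous, and $sR(s)\to(2\pi)^{-1/2}$. Hence, for $s\ge1/2$, we have
$R(s)\asymp1/s$, and $R(s')\sim R(s)$ if $s'\sim s$. For $z>0$,
\begin{equation}
\Psi(z)=e^{-\Lambda^*(z)}R\big(\sqrt{2\Lambda^*(z)}\big)\le e^{-\Lambda^*(z)}.
\label{mills}
\end{equation}

\begin{proposition}\label{small}
Uniformly in $j\ge0$ and $z\in\mathbb R$,
\[
|\PP(W_j\ge z)-\Psi(z)|\le o(1)(\Psi(z)+\bar\mu(z)).
\]
\end{proposition}

\textbf{Proof.} For fixed $\lambda>0$, Lemma \ref{cumul} gives
$\Lambda(\lambda)\to\lambda^2/2$ and $\Lambda'(\lambda)\to\lambda$. By
convexity, $z^*=\Lambda'(L/2)\to\infty$ and $\Lambda^*(z)\to z^2/2$ for fixed
$z>0$. As $\Psi$ is nonincreasing, $\Psi\to\bPhi$ uniformly. The central limit
theorem for $W_j$ now settles the range $z\le2$.

If $2\le z\le z^*$, then $z=\Lambda'(\lambda)$ for some $\lambda\in[1,L/2]$,
and $\Lambda^*(z)=\lambda z-\Lambda(\lambda)\sim M/2$. With
$\zeta=\lambda(W_j-z)$ and $Y_0=0$,
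\[
\PP(W_j\ge z)=\frac{e^{-\Lambda^*(z)}}{\E e^{\lambda Y_j}}\,
\E_\lambda[e^{-\zeta};\zeta\ge0].
\]
Under $\PP_\lambda$, the variable $\zeta$ has mean $o(1)$ and variance
$s^2\sim M$. The third absolute central moments of its summands add up to
$o(M)$. By Theorem \ref{BE}, its distribution function is uniformly within
$o(1/s)$ of $\Phi(\cdot/s)$. Since $e^{-u}I(u\ge0)$ has total variation $2$,
\[
\E_\lambda[e^{-\zeta};\zeta\ge0]=R(s)+o(1/s)\sim
R\big(\sqrt{2\Lambda^*(z)}\big).
\]
Thus $\PP(W_j\ge z)\sim\Psi(z)$ in this range.

If $z\ge z^*$, take $\lambda=L/2$. Then $\Lambda(\lambda)\le3\lambda z^*/5$.
By Markov's inequality and (\ref{mills}), both $\PP(W_j\ge z)$ and $\Psi(z)$
are at most $2e^{-Lz/5}$. This is $o(T(z))$, because
$H(z)\le z^\beta(L+C_1)$ and $z^*\to\infty$. $\lozenge$

\medskip
The last lemma compares $\Psi$ with $\bPhi$. Note that $\Gamma$ is
nondecreasing and that $\Gamma(s\lambda)\le s^3\Gamma(\lambda)$ for $s\ge1$.
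Put $\Gamma^+(\lambda)=\sum_i\E[V_i^3;0<V_i<1]\le\Gamma(\lambda)$.

\begin{lemma}\label{gauss}
Let $\E\xi_0^2=1$.

(i) Uniformly in $1\le\lambda\le L/2$,
\[
-C\Gamma(\lambda)-o(1)\le\Lambda(\lambda)-\lambda^2/2\le
-c\Gamma(\lambda)+C\Gamma^+(\lambda)+o(1).
\]

(ii) Let $b=b_n\in[2,L/4]$ satisfy $\Gamma(b)\to0$. Then $\Psi(z)\sim\bPhi(z)$
uniformly in $z\le b$, and $\max(\Psi(z),\bPhi(z))\le2e^{-bz/2}$ for $z\ge b$.

(iii) The set $\mathcal B=\{i:g_i(1/d_i)\le L/2\}$ satisfies
$\sum_{i\in\mathcal B}d_i^2\le2e^{-L/2}$.
\end{lemma}

\textbf{Proof.} (i) Let $\rho(v)=e^v-1-v-v^2/2$ and
$u_i=\E[e^{V_i};X_i<1]-1$. Then $\Lambda(\lambda)=\sum_i\ln(1+u_i)+O(T(1))$
and
\[
u_i-\lambda^2d_i^2/2=\E[\rho(V_i);X_i<1]-\E[1+V_i+V_i^2/2;X_i\ge1].
\]
We have $-\rho(v)\asymp v^2\min(1,|v|)$ for $v<0$, $0\le\rho(v)\le v^3e^v$ for
$v\ge0$, and $1+v+v^2/2\asymp v^2$ for $v\ge1$. With
$\gamma_i=\E[V_i^2\min(1,|V_i|)]$ it follows that
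\[
-C\gamma_i\le u_i-\lambda^2d_i^2/2\le-c\gamma_i+C\E[V_i^3;0<V_i<1]+Ce_i .
\]
The upper bound follows from $\ln(1+u)\le u$. For the lower bound, apply
$\ln(1+u)\ge u-u^2$ to $u=\lambda^2d_i^2/2-C\gamma_i=O(\lambda^2d_i^2)=o(1)$.
Here $u^2=O(\gamma_i)$, since
$\gamma_i\ge(\lambda d_i)^3\E[\xi_0^2\min(1,|\xi_0|)]$.

(ii) By (i), $\Lambda(\lambda)=\lambda^2/2+o(1)$ on $[1,2b]$. By
(\ref{rough}), $\Lambda^*(z)=z^2/2+o(1)$ on $[2,b]$. For $z\ge b$ we have
$\Lambda^*(z)\ge bz-\Lambda(b)\ge bz/2-o(1)$. Now use (\ref{mills}), and the
uniform convergence $\Psi\to\bPhi$ for $z\le2$.

(iii) Since $K(1/d_i)\ge d_i^2/2$, we have
$e^{-L}=T(1)\ge\frac12e^{-L/2}\sum_{i\in\mathcal B}d_i^2$. $\lozenge$

\subsection{Proof of Theorem \ref{T1}}

The second term in (\ref{main}) is $J(x)=\int\Psi(x-u)\mu(du)$. All estimates
below are uniform in $x$. Since $\Psi\ge1/2$ on $(-\infty,0]$, Lemma
\ref{conv} gives
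\begin{equation}
\overline{\mu*\mu}(x)\le\bar\mu(x)\le2J(x).\label{J1}
\end{equation}
Integrating the bound of Proposition \ref{small} against $\mu$, we get
\begin{equation}
\E\bar\mu(x-W)=\int\PP(W\ge x-u)\mu(du)\sim J(x).\label{J2}
\end{equation}

Let $N$ be the number of indices with $X_i\ge1$. It is finite almost surely.
Put $p_i=\PP(X_i<1)$ and $\pi=\prod_ip_i$, so that
$1-T(1)\le\pi\le\pi/p_j\le1$. By Proposition \ref{small} and (\ref{J1}),
\begin{align*}
\PP(S\ge x,N=0)&=\pi\PP(W\ge x)=\Psi(x)+o(\Psi(x)+J(x)),\\
\PP(S\ge x,N=1)&=\sum_j\frac{\pi}{p_j}\int\PP(W_j\ge x-u)\mu_j(du)\sim J(x).
\end{align*}

Now let $A$ be a set of $k\ge2$ indices. For large $n$ we have
$\PP(Y_j\ge-h/2)\ge1/2$ for all $j$. Since $kh/2\le(k-1)h$, independence gives
\[
\PP\Big(\sum_{i\notin A}Y_i\ge z\Big)\le2^k\,\PP(W\ge z-(k-1)h).
\]
If $\mu_A$ is the convolution of the $\mu_j$, $j\in A$, then
$\sum_{|A|=k}\mu_A\le\mu^{*k}/k!$. Hence, by Lemma \ref{conv},
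\begin{align*}
\PP(S\ge x,N=k)&\le\sum_{|A|=k}\int
\PP\Big(\sum_{i\notin A}Y_i\ge x-u\Big)\mu_A(du)\\
&\le\frac{2^k}{k!}\,\E\,\overline{\mu^{*k}}(x-W-(k-1)h)
\le\frac{2^k\eta^{k-1}}{k!}\,\E\bar\mu(x-W).
\end{align*}
By (\ref{J2}), the sum over $k\ge2$ is $O(\eta)J(x)$. $\lozenge$

\subsection{Proof of Corollary \ref{C1}}

The bound on $\beta$ allows us to choose $\gamma$ with
$1/(2-\beta)<\gamma<\min(1,(p-2)/(p\beta))$. Let $b=L^\gamma$. For
$i\notin\mathcal B$ we have $L/2<g_i(1/d_i)\le Cd_i^{-\beta}$. Hence, by Lemma
\ref{gauss}(iii),
\[
\Gamma(b)\le b^p\,\E|\xi_0|^p\sum_id_i^p\le
CL^{p\gamma}\big(e^{-L/2}+L^{-(p-2)/\beta}\big)\to0 .
\]
For $z\ge b$, (\ref{up}) gives $H(z)/(bz)\le(L+C_1)b^{\beta-2}\to0$. So Lemma
\ref{gauss}(ii) yields $|\Psi-\bPhi|\le o(1)(\Psi+\bar\mu)$ on $\mathbb R$.
Insert this in both terms of (\ref{main}) and use (\ref{J1}). $\lozenge$

\subsection{Proof of Theorem \ref{T2}}

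By Theorem \ref{T1}, it suffices to show that
$J(x)=T(x)+o(T(x)+\Psi(x))$ along any sequence $x=x_n\ge x_0$. We may pass to
subsequences. If $x$ is bounded, then $J(x)$ and $T(x)$ tend to $0$, while
$\Psi(x)$ stays away from $0$. If Condition C holds and $1\le x\le\sqrt L$,
then $J(x)$ and $T(x)$ are at most $e^{-L}$, while
$\Psi(x)\ge e^{-(1/2+o(1))L}$ by (\ref{rough}).

We may therefore assume that $x\to\infty$ and, under Condition C, that
$x\ge\sqrt L$. We claim that
\begin{equation}
\sup_{y\ge x/2}\frac{T(y)}{T(y+1)}\to1,\qquad T(1)\PP(W>x/2)=o(T(x)).
\label{claims}
\end{equation}
Under consistent variation, the first relation holds for each term of $T$,
uniformly in $i$. Lemma \ref{tails} gives $T(1)\le Cx^CT(x)$, and
$\PP(W>x/2)\le e^{\Lambda(2)-x}$. This proves the second relation.

Under Condition C, (\ref{upC}) gives $H(y)\le(\sqrt L+\ln y)^2+1$ for $y\ge1$.
In particular,
\begin{equation}
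H(y)\le L+o(y\sqrt L)\quad\text{uniformly in }y\ge\sqrt L,\label{Hx}
\end{equation}
and $\sqrt{H(y)}\le3y$ for $y\ge\sqrt L/2$. For such $y$, (\ref{upC}) with
$s=1+1/y$ gives $H(y+1)-H(y)\le7\varepsilon+\varepsilon^2$, which proves the
first relation. Markov's inequality with $\lambda=\sqrt L/2$ and
$\Lambda(\lambda)\sim L/8$ gives $\PP(W>x/2)\le\exp(-x\sqrt L/9)$. Together
with (\ref{Hx}), this proves the second.

Since $W$ is tight, the first relation in (\ref{claims}) shows that
\[
I(W\le x/2)\,T(x-W)/T(x)\to1\quad\text{in probability}.
\]
It also shows that these variables are at most $e(1+e^W)$, which is bounded in
$L^2$ because $\Lambda(2)\to2$. So their means tend to $1$. The second
relation now gives $\E\bar\mu(x-W)\sim T(x)$, and (\ref{J2}) gives
$J(x)\sim T(x)$. $\lozenge$

\subsection{Proof of Theorem \ref{T3}}

Suppose that $\Gamma(\sqrt L)\to0$, and apply Lemma \ref{gauss}(ii) with
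$b=2\sqrt L$. For $x\le b$ we get $\Psi(x)\sim\bPhi(x)$. For $x\ge b$ both are
at most $2e^{-x\sqrt L}$. This is $o(T(x))$, since
$H(x)\le(1/2+o(1))x\sqrt L$ by (\ref{Hx}). Thus (\ref{two}) implies (\ref{N}).

Conversely, assume (\ref{N}) and take $x=\sqrt L$. As
$T(x)\le e^{-L}=o(\bPhi(x))$, comparison with (\ref{two}) gives
$\Psi(x)\sim\bPhi(x)$. By (\ref{rough}), (\ref{mills}) and Lemma
\ref{gauss}(i),
\[
o(1)=\Lambda^*(x)-x^2/2\ge x^2/2-\Lambda(x)\ge c\Gamma(x)-C\Gamma^+(x)-o(1).
\]
Split the expectations in $\Gamma^+(x)$ at $X_i=L^{-2}$ and use Lemma
\ref{transfer} with $\beta=1/4$. Then $L^{-2}\ge y_0\delta$ for large $n$, and
\[
\Gamma^+(x)\le x^3L^{-2}+T(L^{-2})\le L^{-1/2}+CL^4e^{-\sqrt L}\to0 .
\]
Hence $\Gamma(\sqrt L)\to0$. $\lozenge$

\subsection{Proof of Theorem \ref{T4}}

Let $\E\xi_0^2=1$ and $Q(y)=\E[\xi_0^2;|\xi_0|>y]$. Clearly (i) implies (ii).

\medskip\noindent\textbf{Proof that (iii) implies (i).} We allow real weights,
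under the convention on signs, and verify the criterion of Theorem \ref{T3}.
We have
\[
\Gamma(\sqrt L)=\sum_id_i^2\,L\,\E[\xi_0^2\min(1,\sqrt L\,d_i|\xi_0|)].
\]
By Lemma \ref{gauss}(iii), the indices in $\mathcal B$ contribute at most
$2Le^{-L/2}$. For $i\notin\mathcal B$, put $y=1/d_i$, $G=g_i(y)>L/2$ and
$y'=y/G^2$. By Lemma \ref{tails}, $G=O(\ln^2y)$, so $y'\to\infty$ uniformly in
$i$. The same lemma gives $G\le(\sqrt{g_i(y')}+2\ln G)^2+1$, whence
$G\le2g_i(y')$ for large $n$. Splitting at $|\xi_0|=y'$, we obtain
\begin{align*}
L\,\E[\xi_0^2\min(1,\sqrt L\,d_i|\xi_0|)]&\le2G\,Q(y')+(2G)^{3/2}G^{-2}\\
&\le4g_i(y')Q(y')+4L^{-1/2}.
\end{align*}
By (\ref{var}) this tends to $0$ uniformly in $i\notin\mathcal B$. Hence
$\Gamma(\sqrt L)\to0$.

\medskip\noindent\textbf{Proof that (ii) implies (iii).} Now
$S_n=\xi_1+\dots+\xi_n$, and the assumption is
\begin{equation}
\PP(S_n\ge w)\sim\bPhi(w/\sqrt n)+n\bF(w)\quad\text{uniformly in }
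w\ge x_0\sqrt n.\label{iid}
\end{equation}

\emph{Step 1: the tail is heavy.} Let $\psi(\lambda)=\ln\E e^{\lambda\xi_0}$,
and suppose that $\psi(\lambda_0)<\infty$ for some $\lambda_0>0$. For
$0<a<2\lambda_0$, Markov's inequality gives $n\bF(an)=o(\bPhi(a\sqrt n))$. By
(\ref{iid}) and Theorem \ref{Cr},
$\sup_{\lambda\ge0}(\lambda a-\psi(\lambda))=a^2/2$ for these $a$. Taking
$a=\psi'(\lambda)$ with $\lambda>0$ small, we get
$\lambda\psi'-\psi=(\psi')^2/2$. Differentiating and dividing by $\psi''>0$
gives $\psi'(\lambda)=\lambda$. So $\E e^{z\xi_0}=e^{z^2/2}$ for small $z>0$.
This identity extends by analyticity to $0<\mathrm{Re}\,z<\lambda_0$, and by
continuity to $\mathrm{Re}\,z=0$. Then $\xi_0$ is normal, which was excluded.

Hence $\psi=\infty$ on $(0,\infty)$, and Theorem \ref{Cr} gives
$\ln\PP(S_n\ge n)=o(n)$. By (\ref{iid}), $\ln\bF(n)=o(n)$. So $\bF$ is
everywhere positive and $g(y)=o(y)$.

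\emph{Step 2: Condition C.} Let $y\to\infty$ and
$n=\lfloor y^2/(4g(y))\rfloor$. By Step 1, $n\to\infty$. Also
$y/\sqrt n\sim2\sqrt{g(y)}$ and $n\bF(y)\sim e^{-g(y)}/(4g(y))$. Define
\[
f_y(u)=\bF(y+u\sqrt n)/\bF(y),\qquad u\in\mathbb R.
\]
Fix $u$ and put $w=y+u\sqrt n$. Then
$\bPhi(w/\sqrt n)=e^{-(2+o(1))g(y)}=o(n\bF(y))$.

For fixed $a>0$ and large $y$, the $n$ events
\[
\{S_n\ge w,\ |S_n-\xi_i|\le a\sqrt n,\ \max_{j\le n,\,j\ne i}\xi_j<\sqrt n\},
\qquad1\le i\le n,
\]
are disjoint, because the $i$th one forces $\xi_i\ge\sqrt n$. Add their
probabilities, use (\ref{iid}), and divide by $n\bF(y)$. This gives
\begin{multline}
\E\Big[f_y\Big(u-\frac{S_{n-1}}{\sqrt n}\Big);\,|S_{n-1}|\le a\sqrt n,\
\max_{j<n}\xi_j<\sqrt n\Big]\\
\le(1+o(1))f_y(u)+o(1).\label{super}
\end{multline}

By Helly's theorem, every sequence $y\to\infty$ has a subsequence along which
$f_y$ converges pointwise to a nonincreasing $f:\mathbb R\to[0,\infty]$ with
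$f(0)=1$. Let $Z$ be standard normal. We have
$\PP(\max_{j<n}\xi_j<\sqrt n)\to1$. So for any partition
$-a=z_0<\dots<z_m=a$, the central limit theorem, monotonicity and
(\ref{super}) give
\[
\sum_{k=1}^mf(u-z_{k-1})\PP(z_{k-1}\le Z<z_k)\le f(u).
\]
Refine the partition and then let $a\to\infty$. By Fatou's lemma,
$\E f(u-Z)\le f(u)$ for all $u$. Iteration gives
$\E f(u-\sqrt kZ)\le f(u)$ for all $k$. Letting $k\to\infty$ and then
$u\to\infty$, we find
\[
\tfrac12(f(-\infty)+f(+\infty))\le f(+\infty)\le1 .
\]
Therefore $f\equiv1$. It follows that $f_y(3)\to1$ as $y\to\infty$. Since
$3\sqrt n\ge y/\sqrt{g(y)}$ for large $y$, Condition C holds.

\emph{Step 3: relation (\ref{var}).} For equal weights,
$L_n=g(\sqrt n)+o(1)$ and $\Gamma_n(\sqrt{L_n})\ge L_nQ(\sqrt n)$. So Theorem
\ref{T3} gives $g(\sqrt n)Q(\sqrt n)\to0$. For large $n$ and
$\sqrt n\le y\le\sqrt{n+1}$, we have $Q(y)\le Q(\sqrt n)$ and, by Lemma
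\ref{tails}, $g(y)\le2g(\sqrt n)$. This proves (\ref{var}).

\medskip
In the assertion on real weights, sufficiency was proved above. Necessity
follows by taking $n$ weights equal to $1$, and then $n$ weights equal to
$-1$. $\lozenge$

\subsection{Proof of Corollary \ref{C2}}

Condition C holds, $g(y)\sim(t-2)\ln y$, and $\E[\xi_0^2;\xi_0>y]=O(y^{-c})$.
So (i) follows from Theorem \ref{T4}.

For (ii), let $\E\xi_0^2=1$ and $0<\varepsilon<1$. For large $n$,
\[
d_i^2(d_i^{t-2})^{1+\varepsilon}\le\bF(1/d_i)\le
d_i^2(d_i^{t-2})^{1-\varepsilon}.
\]
Jensen's inequality with weights $d_i^2$ gives
$D_{nt}^{1+\varepsilon}\le T(1)\le D_{nt}^{1-\varepsilon}$. Thus
$L\sim\ln D_{nt}^{-1}$, and it suffices to work with the thresholds
$a\sqrt L$.

If $a>\sqrt2$ and $x\ge a\sqrt L$, the choice $\lambda=a\sqrt L$ gives
$\Lambda^*(x)\ge(a/2-o(1))x\sqrt L$, while $H(x)\le(1/a+o(1))x\sqrt L$ by
(\ref{Hx}). Hence $\Psi(x)=o(T(x))$. If $a<\sqrt2$ and $1\le x\le a\sqrt L$,
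then $T(x)\le e^{-L}$, while $\Psi(x)\ge e^{-(a^2/2+o(1))L}$ by (\ref{rough}).
In both cases Theorem \ref{T2} gives the result. $\lozenge$

\section{Appendix}

We use three known results. The first is a standard property of the domain of
attraction of the normal law; see Lemma 1 in Cs\"org\H{o}, Szyszkowicz and
Wang (2003).

\begin{lemma}\label{DA}
Under Condition A, as $y\to\infty$,
\[
y^2K(y)\sim\E[\xi_0^2;|\xi_0|\le y]\quad\text{and}\quad
\E\min(|\xi_0/y|^3,|\xi_0/y|)=o(K(y)).
\]
\end{lemma}

The second is the Berry--Esseen inequality (Petrov, 1975, Chapter V). It
extends from finite sums to series by passing to the limit.

\begin{theorem}\label{BE}
If $Z_i$ are independent and centered, with $s^2=\sum_i\E Z_i^2\in(0,\infty)$,
then for an absolute constant $C$,
\[
\sup_u\Big|\PP\Big(\sum_iZ_i\le us\Big)-\Phi(u)\Big|\le
Cs^{-3}\sum_i\E|Z_i|^3 .
\]
\end{theorem}

The third is Cram\'er's theorem, in the form that needs no exponential moment
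(Dembo and Zeitouni, 1998, Lemma 2.2.5 and Corollary 2.2.19).

\begin{theorem}\label{Cr}
If the $\xi_i$ are i.i.d. and centered, then for every $a>0$,
\[
\lim_{n\to\infty}n^{-1}\ln\PP(\xi_1+\dots+\xi_n\ge an)=
-\sup_{\lambda\ge0}\,(\lambda a-\ln\E e^{\lambda\xi_0}).
\]
\end{theorem}

Finally, we relate the various tail conditions.

\begin{lemma}\label{tails}
(i) If $\bF(2y)\asymp\bF(y)$, and in particular if $\bF$ is consistently
varying, then $\bF(y)\le Cs^C\bF(sy)$ for all $s\ge1$ and large $y$.

(ii) Under Condition C, for every $\varepsilon>0$ there is $y_\varepsilon$
such that
\[
g(sy)\le(\sqrt{g(y)}+\varepsilon\ln s)^2+\varepsilon
\qquad\text{for all }s\ge1,\ y\ge y_\varepsilon .
\]
In both cases Condition B holds with every $\beta\in(0,1)$.
\end{lemma}

\textbf{Proof.} (i) Either hypothesis gives $s_0>1$ such that
$\bF(y)\le C\bF(s_0y)$ for large $y$, and we iterate this bound. Since $K$ is
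nonincreasing, $g(sy)\le g(y)+C+C\ln s$. Condition B follows because $g\ge0$.

(ii) Put $y^+=y+y/\sqrt{g(y)}$. Choose $y_\varepsilon$ so that $g(y)\ge1$ and
$\bF(y)\le e^\varepsilon\bF(y^+)$ for $y\ge y_\varepsilon$. Then
$g\le g(y)+\varepsilon$ on $[y,y^+]$, and
\[
\sqrt{g(y^+)}\le\sqrt{g(y)}+\frac{\varepsilon}{2\sqrt{g(y)}}
\le\sqrt{g(y)}+\varepsilon\ln(y^+/y).
\]
The sequence $v_0=y$, $v_{k+1}=v_k^+$ tends to infinity, because $g$ is
locally bounded. Choose $k$ with $v_k\le sy<v_{k+1}$. Then
$\sqrt{g(v_k)}\le\sqrt{g(y)}+\varepsilon\ln s$ and
$g(sy)\le g(v_k)+\varepsilon$, which proves the inequality. With
$\varepsilon=\beta/2$ it gives
$g(sy)\le g(y)(1+\varepsilon\ln s)^2+1\le s^\beta(g(y)+1)$. $\lozenge$

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aurzada, F. (2019). Large deviations for infinite weighted sums of stretched
exponential random variables. arXiv:1907.07386.

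Beknazaryan, A., Sang, H. and Xiao, Y. (2019). Cram\'er type moderate
deviations for random fields. \emph{J. Appl. Probab.} 56.

Berger, Q., Birkner, M. and Yuan, L. (2023). Collective vs.\ individual
behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump
phenomenon. arXiv:2303.12505.

Borovkov, A. A. and Borovkov, K. A. (2008). \emph{Asymptotic Analysis of
Random Walks: Heavy-Tailed Distributions}. Cambridge University Press.

Burov, S. (2026). A Gaussian-remainder hierarchy for sums of random variables
with big-jump statistics. arXiv:2607.12357.

Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2003). Donsker's theorem for
self-normalized partial sums processes. \emph{Ann. Probab.} 31.

Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and
Applications}, 2nd ed. Springer.

Denisov, D., Dieker, A. B. and Shneer, V. (2008). Large deviations for random
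walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36.

Denisov, D. and Kugler, J. (2014). Heavy traffic and heavy tails for the
maximum of a random walk. arXiv:1403.7325.

Fushiya, H. and Kusuoka, S. (2010). Uniform estimate for distributions of the
sum of i.i.d.\ random variables with fat tail. \emph{J. Math. Sci. Univ.
Tokyo} 17.

Gantert, N., Ramanan, K. and Rembart, F. (2014). Large deviations for weighted
sums of stretched exponential random variables. arXiv:1401.4577.

Mikosch, T. and Rodionov, I. (2021). Precise large deviations for dependent
subexponential variables. \emph{Bernoulli} 27. arXiv:2009.05790.

Nagaev, A. V. (1969). Limit theorems for large deviations when Cram\'er's
conditions are violated (in Russian). \emph{Izv. Akad. Nauk UzSSR Ser.
Fiz.-Mat. Nauk} 6.

Nagaev, S. V. (1979). Large deviations of sums of independent random
variables. \emph{Ann. Probab.} 7.

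Peligrad, M. and Sang, H. (2013). Central limit theorem for linear processes
with infinite variance. \emph{J. Theoret. Probab.} 26. arXiv:1105.6129.

Peligrad, M., Sang, H., Zhong, Y. and Wu, W. B. (2014). Exact moderate and
large deviations for linear processes. \emph{Statist. Sinica} 24. Results are
numbered as in arXiv:1111.0537.

Peligrad, M. and Utev, S. (1997). Central limit theorem for linear processes.
\emph{Ann. Probab.} 25.

Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.

Rozovskii, L. V. (1989). Probabilities of large deviations of sums of
independent random variables with common distribution function in the domain
of attraction of the normal law. \emph{Theory Probab. Appl.} 34.

Rozovskii, L. V. (1993). Probabilities of large deviations on the whole axis.
\emph{Theory Probab. Appl.} 38.

Sang, H. and Xiao, Y. (2018). Exact moderate and large deviations for linear
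random fields. \emph{J. Appl. Probab.} 55. arXiv:1709.00140.
\par}

\end{document}
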